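# Brambles of optimal order in polynomial time

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A *bramble* in a graph is a family of connected vertex sets, any two of which intersect or are joined by an edge. Its *size* is the number of members. Its *order* is the minimum size of a vertex set meeting every member. The *congestion* of a family of sets or paths is the maximum number of members containing one vertex.

The table compares the best previous guarantees with ours, for an $n$-vertex graph of treewidth $k$.

| Source | Order | Size | Congestion |
|---|---|---|---|
| Grohe–Marx [GM], existence | $\Omega(\sqrt k/\log^2k)$ | $O(k^{3/2}\log n)$ | |
| Kreutzer–Tazari [KT], algorithm | $\Omega(\sqrt k/\log^3k)$ | $O(k^{3/2}\log k\log n)$ | |
| Hatzel–Komosa–Pilipczuk–Sorge [HKPS] | $\sqrt k/\operatorname{polylog}k$ | at most twice the order | $2$ |
| Theorem 1(a) | $\Omega(\sqrt k)$ | $O(\sqrt k)$ | $O(1)$ |
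| Theorem 1(b) | $\Omega(\sqrt{k\log k})$ | $O(k^{4/3}\log n)$ | |

The bound of [HKPS] is still quoted as the best one for constant congestion in [CLNS]. We determine the optimal order up to a constant factor, both for constant congestion and for polynomial size.

**Theorem 1.** There are absolute constants $c,\gamma>0$ and a randomized algorithm with expected polynomial running time that, given an $n$-vertex graph $G$ and an integer $k\ge2$, returns either a tree decomposition of width at most $ck$ or both of the following:

* **(a)** a bramble of congestion at most $c$, size at most $c\sqrt k$ and order at least $\gamma\sqrt k$, whose members pairwise intersect;
* **(b)** a family of at most $ck^{4/3}\log n$ sets which, with probability at least $0.99$, is a bramble of order at least $\gamma\sqrt{k\log k}$.

Any $k<\operatorname{tw}(G)/c$ forces the second outcome. If the treewidth is unknown, one tries $k=2,4,8,\dots$ and keeps the last brambles returned. Part (a) also removes the polylogarithmic loss from the lower bound on clique embedding power in [BG, Lemma 7.4]. Our congestion constant is large, and we do not obtain congestion 2.

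**Both orders are optimal.** The argument follows [GM]. Take a cubic expander on $n$ vertices, which has treewidth $\Theta(n)$.

* A bramble of congestion $c$ has $O(c^2n)$ touching pairs, and so has $O(c\sqrt n)$ members.
* In a bramble of order $\tau$ and size $N$, the closed neighbourhood of any member is a hitting set. Hence every member has at least $\tau/4$ vertices. The greedy hitting set gives $\tau\le1+(4n/\tau)\ln N$. For polynomial $N$, this is $\tau=O(\sqrt{n\log n})$.

Kreutzer and Tazari also proved that MSO₂ model checking is intractable on colour-closed classes whose treewidth is strongly unbounded by $\log^{24}n$ [KT, Theorem 6.3]. An analogue for subgraph-closed classes is in [KT2]. Part (a) gives a sharp threshold.

**Theorem 2.** There are a finite set $\Gamma$ of colours and a constant $C$ with the following property. Let $\mathcal C$ be a class of $\Gamma$-coloured graphs closed under recolouring, in which a member of treewidth at least $k$ can be constructed in time $T(k)$. If MSO₂ model checking on $\mathcal C$ is in XP, then every language in the linear-time hierarchy has a zero-error algorithm with expected time $T(CN)^{O(1)}$ on inputs of length $N$. In particular:

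1. $T(k)=2^{o(k)}$ puts the linear-time hierarchy in randomized time $2^{o(N)}$.
2. $T(k)=2^{o(k/\log k)}$ contradicts the randomized Exponential Time Hypothesis.

On the other hand, some such class with $T(k)=2^{O(k)}$ does have model checking in XP.

Strong unboundedness already includes $T(k)=2^{k^\varepsilon}$ for some $\varepsilon<1$, so the condition involving $\log^{24}n$ disappears. Unlike [KT], we use a randomized reduction and more than three colours.

**Outline.** We construct $k^{1-\Omega(1)}$ connected sets of constant congestion with $\Omega(k)$ intersecting pairs, and then merge them at random. The sets are grown through a sequence of scales, using very few paths at the large scales.

As in Reed and Wood [RW], two linkages intersect either sparsely or densely. Sparse intersections let us sample disjoint paths. Dense intersections give a surplus of intersecting pairs. The key step, Lemma 8, uses this surplus to pass the last dense scale, at a cost that depends on that scale and not on $k$.

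## 2. Conventions and cited tools

Logarithms are binary, and families are counted with multiplicity. To *route* a list of pairs is to join each pair by a path. A *separation* $(L,R)$ covers the vertex set and has no edge between $L\setminus R$ and $R\setminus L$.

All constructions take expected polynomial time. Except in Section 6, each random experiment has a checkable goal and is repeated until it succeeds.

A multiset $T$ of vertices is *$\beta$-linked* if there are random $x$–$y$ paths $P_{xy}$, for $x,y\in T$, such that
$$p_x(v):=\frac1{|T|}\sum_{y\in T}\Pr[v\in P_{xy}]\qquad\text{satisfies}\qquad\sum_{x\in T}p_x(v)\le\beta\quad\text{for all }v.$$
The *two-hop route* for $x,x'\in T$ is $P_{xy}\cup P_{x'y}$ for a uniformly random $y\in T$. It contains $v$ with probability at most $p_x(v)+p_{x'}(v)$.

We use three published results.

**(F1)** [LR, FHL] Given a nonempty multiset $T$ and $\beta\ge1$, one can find either paths showing that $T$ is $\beta$-linked, or a separation $(L,R)$ with both sides meeting $T$ and
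$$|L\cap R|\le C_0\beta^{-1}\log(2|T|)\min(|T\cap L|,|T\cap R|).$$
Here $C_0$ is an absolute constant.

**(F2)** [CE] Suppose $N\ge2$ pairs can simultaneously send one unit of flow each, with vertex congestion $\beta\ge1$. Then one can route $N/(\beta\operatorname{polylog}N)$ of them with congestion at most an absolute constant $c_0$. The ends need not be distinct, since we may attach pendant vertices.

**(F3)** [A] For all large $m$, one can construct a 20-regular graph on $m$ vertices whose nontrivial eigenvalues have absolute value at most 10.

## 3. Routing

This section uses the decomposition and grouping techniques of [CKS], and routing through an embedded expander as in [Chu].

**Lemma 3.** Let $\mathcal P$ be a family of at most $N$ paths of congestion at most $\kappa$ in a graph $H$, and let $0<\eta\le1/2$. One can find disjoint connected sets, called *pieces*, such that all but $\eta|\mathcal P|$ paths lie inside a piece. For each piece $U$, the multiset $T_U$ of ends of paths inside $U$ is $O(\kappa\eta^{-1}\log^2(2N))$-linked in $H[U]$.

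*Proof.* Put $\theta=\eta/(4\log 2N)$ and $\beta=C_0\kappa\log(4N)/\theta$. Start with the components of $H$, and always ignore sets containing no path.

Apply (F1) to $T_U$ in $H[U]$, for a current set $U$. If it returns a separation $(L,R)$, discard the $p_0$ paths of $U$ that meet $L\cap R$, and replace $U$ by the components of $H[U]-(L\cap R)$. Let $p_1$ be the number of remaining paths on the side that has fewer. Then
$$p_0\le\kappa|L\cap R|\le2\theta(p_0+p_1),$$
so $p_0\le4\theta p_1$. Charge $4\theta$ to each of these $p_1$ paths. A path is charged at most $\log N$ times, because each charge halves the number of paths in its set. ∎

Fix $a=14$.

**Lemma 4.** Fix a positive integer $\mu$, and let $q$ be a sufficiently large integer. Let $T$ be $q$-linked in $H$, with $|T|\le q^\mu$. Let $V_1,\dots,V_m$ be disjoint connected sets, called *groups*, each containing at least $q^a$ elements of $T$. Consider at most $m/q^a$ pairs whose ends lie in the groups, with at most six ends in each group. Then all these pairs can be routed with congestion $O_\mu(1)$.

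*Proof.* We may assume $m\ge q^a$.

*An auxiliary graph.* A power of the graph in (F3) gives a symmetric nonnegative integer $m\times m$ matrix with row sums $d\le q^a$ and nontrivial eigenvalues at most $d/q^3$ in absolute value. View it as $md$ arcs on $[m]$. Represent each arc $ij$ by an element of $T$ in $V_i$ and one in $V_j$, using each element at most twice.

Two-hop routes carry these pairs fractionally with congestion $2q$. Since $md\le q^\mu$, (F2) routes at least $2md/q^2$ of them with congestion $c_0$. Let $X$ be the multigraph on $[m]$ formed by the routed arcs.

Apply Lemma 3 in $X$ with $\eta=1/2$, treating arcs as paths with one or two vertices. Some piece $U$ contains at least $|U|d/q^2$ arcs. By the eigenvalue bound it contains at most $d|U|^2/m+d|U|/q^3$ arcs. Hence $|U|\ge m/(2q^2)$. Thus $|T_U|\ge md/q^4$, and $T_U$ is $dq$-linked in $X[U]$. Below, $p_x(v)$ refers to $T_U$.

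*Entry points.* The given pairs have $z\le2m/q^a$ ends. Choose $x_1,\dots,x_z\in T_U$ independently and uniformly. For each $v$ we have $\sum_i\mathbb E\,p_{x_i}(v)\le zq^5/m\le1/q$. With $b=\mu+1$, the quantity
$$\Sigma=\sum_{v\in U}\ \sum_{I\subseteq[z],\,|I|=b}\ \prod_{i\in I}p_{x_i}(v)$$
has expectation at most $mq^{-b}\le1/q$. Fix a choice with $\Sigma\le1/2$. Since $p_x(v)=1$ when $x$ is located at $v$, fewer than $b$ of the $x_i$ are at any one vertex. If $x_i$ is at $v$, choose a vertex $y_i\in V_v$.

*Reaching the entry points.* Send one unit of flow from the $i$th end to $y_i$ as follows. Spread it, inside its group, over $q^a$ elements of $T$. Send these shares by two-hop routes to $q^a$ elements in the group of $y_i$, and collect them at $y_i$. Each group is involved at most $6+b$ times, so the total congestion is at most $2(6+b)$.

By integrality of single-commodity flows, there are paths with the same congestion bound that join the ends to the $y_i$ in some bijection. This bijection turns the given pairs into a pairing of the $x_i$.

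*Routing the pairing.* Join these pairs in $X[U]$ by independent two-hop routes. The probability that some vertex lies on $b$ routes is at most $\Sigma\le1/2$. Replace each vertex of a route by its group, and each arc by its routed path. This adds congestion at most $b(1+c_0)$ in $H$. ∎

The loss in the next lemma does not depend on the number of walks.

**Lemma 5.** Fix a positive integer $\mu$, and let $q$ be a sufficiently large integer. Let $\mathcal W$ be a family of walks, each a concatenation of at most $q$ paths called *segments*. Each segment is either *free* or *bound*. Suppose that:

* the free segments are pairwise disjoint;
* the bound segments have congestion at most $q$;
* each component of the union $H$ of the bound segments contains at most $q^\mu$ of them.

Then the end pairs of at least $|\mathcal W|/q^{16a}$ walks can be routed with congestion $O_\mu(1)$.

*Proof.* Apply Lemma 3 to each component of $H$ with $\eta=1/(2q)$. At least half of the walks lose no segment, and we keep only these. Put $Q=q^3$. Every $T_U$ is $Q$-linked and has at most $Q^\mu$ elements.

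Follow each walk from its start. On reaching a bound segment in a piece $U$, *request* a path in $H[U]$ from the start of this segment to the end of the walk's last bound segment in $U$, and continue from there. A walk makes at most one request in each piece. Serving all its requests routes its end pair.

Call $U$ *large* if $|T_U|\ge Q^{4a}$, and *small* otherwise. A vertex of $H$ has degree at most $2q$ and carries at most $2q$ ends. So a large piece can be partitioned into $m_U$ connected groups, each containing between $Q^a$ and $Q^{a+1}$ elements of $T_U$. To do this, repeatedly cut from a rooted spanning tree a lowest subtree with at least $Q^a$ elements, and add the remainder to an adjacent group.

Select each walk independently with probability $p=Q^{-5a}$. Reject a selected walk if one of the following holds in some piece $U$ where it makes a request:

* $U$ is small, and another selected walk makes a request in $U$;
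* $U$ is large, and another selected request has an end in the same group as an end of this request;
* $U$ is large and receives more than $m_U/Q^a$ selected requests.

Given that the walk is selected, these events have probabilities at most $pQ^{4a}$, $2pQ^{a+1}$ and $Q^{2a+1}(p+1/|T_U|)$, respectively. The last bound is Markov's inequality. The total for one piece is at most $1/Q$, so the walk is accepted with conditional probability at least $1/2$.

Hence, with probability at least $p/8$, at least $p|\mathcal W|/8\ge|\mathcal W|/q^{16a}$ walks are accepted. A small piece now has at most one request, and Lemma 4 serves the requests in each large piece. The pieces are disjoint, so the congestion is $O_\mu(1)$. ∎

## 4. Hubs

A *hub of order $k$* is a sequence of disjoint connected sets $T_1,\dots,T_k$, with an edge between consecutive sets, together with *terminals* $w_i\in T_i$. Write $W$ for the set of terminals. An *interval* is a set of consecutive terminals, and its *body* is the union of their sets $T_i$. Bodies are connected, and disjoint intervals have disjoint bodies.

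A *violation* is a separation $(L,R)$ of $G$ with $|L\cap R|<\min(|L\cap W|,|R\cap W|)$.

**Proposition 6.** Let $k$ be a sufficiently large power of two. Given a hub of order $k$, one can find either a violation or the two families of Theorem 1.

*Proof of Theorem 1 from Proposition 6.* This is the argument of [DJGT], also used in [KT]. Increase $k$ by a bounded factor to a sufficiently large power of two. A hub can be restricted to any subset of its terminals, by absorbing the unwanted sets $T_i$ into their neighbours.

A recursive call receives a connected set $D$ and a hub in $G-D$ with terminal set $X=N(D)$, where $|X|\le k$. It builds a tree decomposition of $G[D\cup X]$ of width less than $2k$, with $X$ in the root bag. We start with the components of $G$.

If $|X|<k$, choose $v\in D$ adjacent to the last terminal, or arbitrarily if $X$ is empty. Append $\{v\}$ to the hub, use the bag $X\cup\{v\}$, and recurse on the components of $D-v$.

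If $|X|=k$, apply Proposition 6. We are done unless it returns a violation $(L,R)$. Put $A=X\cap L$ and $B=X\cap R$. Take a minimum-order separation $(L',R')$ of $G[D\cup X]$ with $A\subseteq L'$ and $B\subseteq R'$, and put $S=L'\cap R'$. Then $|S|<\min(|A|,|B|)$. By Menger's theorem there are $|S|$ disjoint $A$–$B$ paths in $G[D\cup X]$, each with exactly one vertex in $S$ and no inner vertex in $X$. Use the bag $X\cup S$.

Let $D'$ be a component of $D-S$. By symmetry assume $D'\subseteq R'\setminus L'$. Then $N(D')\subseteq S\cup B$. Since $A\cap B\subseteq S$, we have $|S\cup B|<|A\cup B|=k$, and in particular $D'\ne D$.

For each $s\in S\cap D$, the path through $s$ starts at a terminal of $A\setminus(S\cup B)$. Add its initial part up to $s$ to that terminal's set, and make $s$ the terminal instead. The new hub avoids $D'$, and its terminals include $N(D')$. Restrict it and recurse.

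The sets $D$ are distinct and form a laminar family, so there are $O(n)$ calls. ∎

Through Section 7 we fix a hub of order $k$ and prove Proposition 6. For $A,B\subseteq W$ of equal size, a *linkage* from $A$ to $B$ is a family of $|A|$ disjoint paths from $A$ to $B$. If a linkage we ask for does not exist, Menger's theorem gives a violation and we stop. So we assume that all requested linkages exist. Similarly, by (F1), we assume that

$$W\text{ is }2C_0\log(2k)\text{-linked.}\tag{1}$$

### 4.1 Local mixing

Let $Y\subseteq W$ have even size $m$. Let $\mathcal L_1,\dots,\mathcal L_r$ be linkages, each from one half of $Y$ to the other half. In step $i$, the *lazy walk* stays put with probability $1/2$, and otherwise traverses the path of $\mathcal L_i$ that has the current terminal as an end. Its $r$-step transition matrix $M$ is doubly stochastic. From a uniform start, it traverses any given path with probability $1/m$.

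The next lemma localizes the cut-matching game of [KRV].

**Lemma 7.** For $s\ge2$, one can find $r=O(\log^2s)$ such linkages with $\|M\|_F^2\le1+m/s$.

*Proof.* Let $M_u$ be the columns of the current matrix, and put
$$\Phi=\|M\|_F^2-1=\sum_u\|M_u-\mathbf 1/m\|^2.$$
Choose a uniformly random sign vector $\xi$ and put $g_u=\langle\xi,M_u\rangle$. Split $Y$ into halves at the median of $g$, and link the halves. Write $\sum_{uv}$ for a sum over the linked pairs. The new potential $\Phi'$ satisfies $\Phi-\Phi'=\frac12\sum_{uv}\|M_u-M_v\|^2$. The median split gives
$$\sum_{uv}(g_u-g_v)^2\ge\sum_u(g_u-\bar g)^2,$$
where $\bar g$ is the mean. The right side has expectation $\Phi$.

Put $\Lambda=2\ln(32s)$ and $e(w)=\max(0,\langle\xi,w\rangle^2-\Lambda\|w\|^2)$. Integrating Hoeffding's inequality gives $\mathbb E\,e(w)\le\|w\|^2/(8s)$.

Call distinct $u,v$ *close* if $\|M_u-M_v\|^2\le2\langle M_u,M_v\rangle$. For a close pair we use
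$$(g_u-g_v)^2\le\Lambda\|M_u-M_v\|^2+e(M_u-M_v).$$
For any other pair, $\|M_u\|^2+\|M_v\|^2\le2\|M_u-M_v\|^2$, so
$$(g_u-g_v)^2\le2g_u^2+2g_v^2\le4\Lambda\|M_u-M_v\|^2+2e(M_u)+2e(M_v).$$
Whichever pairs are linked, the error terms sum to at most
$$2\sum_ue(M_u)+\sum_{\{u,v\}\text{ close}}e(M_u-M_v).$$
The columns are nonnegative and $\sum_{u,v\in Y}\langle M_u,M_v\rangle=m$, so this has expectation at most $m/(4s)$. Therefore
$$\Phi\le8\Lambda\,\mathbb E[\Phi-\Phi']+m/(4s).$$
Initially $\Phi\le m$. After $\lceil8\Lambda\ln(4s)\rceil$ rounds, $\mathbb E\Phi\le m/(2s)$. Apply Markov's inequality. ∎

### 4.2 Scattering with constant congestion

**Lemma 8.** Let $x$ be sufficiently large, and let $W$ be partitioned into *cells* of size at most $x^{200}$. Let $K$ be a graph of maximum degree at most $x^{200}$ on a set $Y\subseteq W$ with $|Y|\ge x^{1000}$. One can find $Y'\subseteq Y$ with $|Y'|\ge|Y|/x$ and an injection $f:Y'\to W$ such that:

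* neighbours in $K$ have images in different cells;
* the pairs $(y,f(y))$ are routed with congestion bounded by an absolute constant.

*Proof.* Omit one terminal if necessary, so that $m=|Y|$ is even. Put $s=x^{401}$. Lemma 7 gives $r=O(\log^2x)$ linkages with $\|M\|_F^2\le2m/s^2$. Let $I_j$ be the intersection graph whose nodes are the paths of $\mathcal L_1,\dots,\mathcal L_j$.

For $j=1,2,\dots$, we try to find a set $Z_j$ of at most $jm/(4r)$ nodes such that every component of $I_j-Z_j$ has at most $s$ nodes. We start with $Z_0=\emptyset$.

*This must fail for some $j\le r$.* Suppose $Z_r$ exists. The lazy walk from a uniform start avoids the paths in $Z_r$ with probability at least $3/4$. In that case all paths it traverses belong to one component of $I_r-Z_r$, and this component is determined by the start. So the walk ends in a set of at most $2s+1\le3s$ terminals determined by the start. By Cauchy–Schwarz, $\|M\|_F^2\ge(3m/4)^2/(3sm)>2m/s^2$, a contradiction.

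*Step $j$.* Put $\theta=1/(4r^2)$ and $\ell=\lceil\log_{1+\theta}s\rceil+2$, so $\ell$ is polylogarithmic in $x$. Let $I=I_j-Z_{j-1}$. Greedily choose a maximal family of disjoint paths in $I$, each with at most $\ell$ nodes. Each chosen path comes with an end $y$ of its first node and an end $f(y)$ of its last node. We require the terminals $y$ to be distinct, $f$ to be injective, and neighbours in $K$ to have images in different cells. Let $g$ be the number of chosen paths.

Suppose $g(\ell+2r)\le m/(8r)$. Delete from $I$ the nodes on chosen paths, and all nodes having a chosen $y$ or $f(y)$ as an end. This deletes at most $m/(8r)$ nodes.

Consider a remaining node with an end $y$. By maximality, every node at distance less than $\ell$ from it in the remaining graph has its ends in cells containing the image of a $K$-neighbour of $y$. So every ball of radius $\ell-1$ has at most $rx^{400}\le s$ nodes.

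Grow balls $B_0,B_1,\dots$ around a remaining node until $|B_{i+1}|\le(1+\theta)|B_i|$. This happens with $i\le\ell-2$. Set $B_i$ aside, delete $B_{i+1}\setminus B_i$, and repeat on the rest. This deletes at most $\theta rm/2=m/(8r)$ further nodes. Adding all deleted nodes to $Z_{j-1}$ gives a valid $Z_j$.

*The failing step.* At some step we therefore have $g>m/(8r(\ell+2r))$. Each chosen path of $I$ yields a $y$–$f(y)$ walk in $G$ consisting of one subpath of each of its nodes. Call the subpaths from $\mathcal L_j$ free and the others bound.

The free segments are disjoint. The bound segments come from distinct nodes of $I_{j-1}-Z_{j-1}$. They therefore have congestion at most $r$, and each component of their union contains at most $s$ of them. Apply Lemma 5 with $q=\lfloor x^{1/(32a)}\rfloor$ and $\mu=402\cdot32a$. It routes at least $g/\sqrt x\ge(m+1)/x$ of the pairs. ∎

## 5. Many intersecting pairs with constant congestion

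### 5.1 Levels and slots

Put $x_j=2^{2^j}$, so $x_{j+1}=x_j^2$. Let $j_1$ be a sufficiently large constant. Let $J$ be the largest index with $x_J^{10000}\le k$, so that $k<x_J^{20000}$. We take $k$ large compared with $x_{j_1}$.

For $j_1\le j\le J$, choose disjoint intervals $W_j$ of size $k/x_j$. Divide $W_j$ into $m_j=k/x_j^{20}$ intervals of size $x_j^{19}$, called the *slots of level $j$*. Slots of level $J$ are *roots*.

For $j<J$, let $A_j$ consist of $x_j^{18}$ terminals from each slot of level $j$. Then $|A_j|=|W_{j+1}|$. The *linkages of level $j$* are one linkage from $A_j$ to $W_{j+1}$, together with the linkages of Lemma 7 for $Y=W_{j+1}$ and $s=x_j^{250}$. The number of linkages of level at most $j$ is $R_j=O(\log^2x_j)$.

Consider every pair consisting of a linkage of level $j$ and a linkage of level at most $j$, possibly the same one. In their bipartite intersection graph, choose an edge-maximal spanning subgraph of maximum degree at most $x_j^{10}$. Call level $j$ *rich* if one of these subgraphs has at least $kx_j^4$ edges.

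If no level is rich, put $j_0=j_1$. Otherwise let $j^*<J$ be the last rich level, and put $j_0=\min(j^*+3,J)$. From now on we use only slots of level at least $j_0$.

**Lemma 9.** Suppose a rich level exists, and put $x=x_{j^*}$. One can enlarge the bodies of the slots of level $j_0$ to connected sets of congestion $O(1)$, and find a simple graph on these slots with at least $kx$ edges and maximum degree at most $2x^{10}x_{j_0}^{20}$. Each edge can be assigned a different vertex of $G$ lying in the bodies of both its ends.

*Proof.* Start with the bipartite graph witnessing richness. Identify the paths on each side with their first terminals. Partition $W$ into $m_{j_0}/2$ intervals of size $2x_{j_0}^{20}\le2x^{160}$, and use them as cells.

Choose a set $Y$ of left nodes whose degrees are within a factor two of each other, and which carries at least a $1/(11\log x)$ fraction of the edges. Then $|Y|\ge k/x^{10}\ge x^{1000}$. Let $K$ join two nodes of $Y$ if they have a common neighbour. It has maximum degree at most $x^{20}$.

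Apply Lemma 8. Delete the left nodes outside $Y'$, and merge those whose images lie in the same cell. No parallel edges arise, and at least a $1/(22x\log x)$ fraction of the edges remains. The left nodes are now the cells, and their degrees are at most $2x^{10}x_{j_0}^{20}$. Represent a cell by the union of its body, the linkage paths merged into it, and their routes. These sets are connected and have congestion $O(1)$.

Do the same on the right side, with a second copy of the cells. This time $K$ has maximum degree at most $2x^{180}$. At least $kx^4/(22x\log x)^2\ge kx$ edges remain. Each comes from a different pair of intersecting linkage paths, and we assign it a vertex of their intersection. No vertex belongs to two such pairs.

Finally, choose one terminal in each cell and in each slot of level $j_0$. Link the left cells to half of the slots, and the right cells to the other half. Add to each slot's body its linking path and the set representing the cell at the other end. ∎

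### 5.2 Stages

A *stage* is a simple graph on the slots of one level, with its edges partitioned into *bundles*. Each bundle has a *connector*: a connected set meeting the body of every slot incident with the bundle. We use the following stages.

* The *base stage* has level $j_0$, and its bundles are single edges. If a rich level exists, use the graph and the vertices of Lemma 9. Otherwise pair up consecutive slots, and use the union of the two bodies as the connector.
* For $j_0\le j<J$, *stage $j$* divides the slots of level $j$ into runs of $x_j^{21}$ consecutive slots. Each run is a clique and forms one bundle. Its connector is the union of the original bodies of the run. This stage has at least $kx_j/4$ edges.

All connectors together have congestion at most 2. Every stage of level $j$ has maximum degree at most $x_j^{38}$.

### 5.3 A random forest

Every slot $U$ of level $l$, where $j_0\le l<J$, independently chooses a walk. The walk starts at a uniform terminal of $U\cap A_l$, follows the linkage to $W_{l+1}$, and then performs the lazy walk. The slot in which it ends is the *parent* $\pi U$.

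If $U$ is a uniformly random slot of level $l$, its walk ends at a uniform terminal of $W_{l+1}$. It traverses any given path of level $l$ with probability $x_l^2/k$. Consequently:

$$\text{the expected number of level-}l\text{ walks using a given path, or ending at a given terminal, is at most }x_l^{-18}.\tag{2}$$

Let $\theta(U)$ be the largest probability that the walk of $U$ ends at a specified terminal. By Cauchy–Schwarz and Lemma 7,

$$\frac1{m_l}\sum_U\theta(U)\le\bigl(\|M\|_F^2/|W_{l+1}|\bigr)^{1/2}\le x_l^{-120}.\tag{3}$$

Call a linkage path *heavy* if it has degree $x_j^{10}$ in a subgraph chosen in Section 5.1 at some level $j\ge j_0$. These levels are not rich. Hence, for $l\ge j_0$, the number of heavy paths of level $l$ is at most
$$\sum_{j\ge l}2R_j^2kx_j^{-6}\le kx_l^{-5}.$$
By maximality of the subgraphs, a non-heavy path of level $l$ meets at most $x_j^{10}$ non-heavy paths in any linkage of level $j\ge l$.

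A walk is *clean* if it traverses no heavy path. It is *kept* if it is clean and meets no other clean walk of the same or a higher level. Kept walks are pairwise disjoint.

The walk of a uniformly random slot of level $l$ is unclean with probability at most $x_l^{-3}$. By (2) and independence, any given clean walk of level $l$ fails to be kept with probability at most $\sum_{j\ge l}R_j^2x_j^{10}x_j^{-18}\le x_l^{-7}$. Thus

$$\frac1{m_l}\sum_U\Pr[\text{the walk of }U\text{ is not kept}]\le2x_l^{-3}.\tag{4}$$

A slot is *attached* if all walks on its ancestral line up to its root are kept. Roots are attached. For a root $z$, let $K_z$ be the union of the bodies and walks of all attached slots with root $z$. The sets $K_z$ are connected and have congestion $O(1)$.

**Lemma 10.** Let $Q$ be a stage of level $j$ and maximum degree $\Delta$. One can discard an expected number of at most $\Delta m_jx_j^{-2}$ edges, and none if $j=J$, so that the following holds. All ends of remaining edges are attached. Passing to roots maps the remaining edges injectively to the edges of a simple graph of maximum degree at most $x_J^{38}$.

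*Proof.* We define simple graphs $Q_j=Q,Q_{j+1},\dots,Q_J$ on the slots of successive levels. The graph $Q_l$ will have maximum degree at most $x_l^{38}$, and will depend only on walks of level less than $l$.

To obtain $Q_{l+1}$, first discard the edges at every slot whose walk ends at the same terminal as another walk of level $l$. Apply $\pi$ to the remaining edges. Then discard all loops and all edges whose image is repeated. At most one child per terminal contributes edges, so degrees are at most $x_{l+1}^{19}x_l^{38}=x_{l+1}^{38}$.

By (2), the first rule applies to a given slot with probability at most $x_l^{-18}$.

For the second rule, fix an edge $UV$ of $Q_l$. If it is discarded, then either $\pi U=\pi V$, or $\pi U\ne\pi V$ and another edge $U'V'$ passing the first rule has $\pi U'=\pi U$ and $\pi V'=\pi V$. In the latter case $U'\ne U$ or $V'\ne V$. We bound the probability of a loop or of a repetition with $U'\ne U$. The other case is symmetric.

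Note that $V'\ne U$. Condition on all level-$l$ walks except that of $U$. There are at most $x_{l+1}^{19}$ possibilities for $V'$, because its walk must be the only conditioned walk ending at some terminal of $\pi V$. Each has at most $x_l^{38}$ neighbours $U'$. So $\pi U$ must belong to a fixed set of at most $x_l^{76}+1$ slots, containing at most $2x_l^{114}$ terminals. This has probability at most $2x_l^{114}\theta(U)$.

At the end, also discard every original edge with an unattached end.

Let $u$ be a uniformly random slot of level $j$. Its ancestor of level $l$ is uniform, and is independent of all walks of level at least $l$. Whether the walk of a given level-$l$ slot is kept depends only on those walks. By (3) and (4), the expected number of discarded edges is at most
$$\Delta m_j\sum_{l\ge j}\bigl(x_l^{-18}+2x_l^{-6}+2x_l^{-3}\bigr)\le\Delta m_jx_j^{-2}.\qquad∎$$

The expected discarded fraction is at most $4x_j^{-2}$ for stage $j$. For the base stage it is at most $2x_{j_1}^{-2}$ if no level is rich. If some level is rich, it is zero when $j_0=J$, and otherwise at most $2x^{-7}$, because then $x_{j_0}=x^8$.

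These fractions sum to less than $1/4$. By Markov's inequality we can fix the walks so that **every stage retains at least half of its edges**.

From now on, regard the retained edges of each stage as a simple graph on the roots, of maximum degree at most $\Delta_0=x_J^{38}\le k^{0.004}$. If $zz'$ is such an edge, the connector of its bundle meets both $K_z$ and $K_{z'}$. The base stage has at least $\gamma_0k$ edges, where $\gamma_0=x_{j_1}^{-20}/4$ is a constant.

## 6. Order $\Omega(\sqrt{k\log k})$

This section proves part (b) of Proposition 6. As in [GM], we sample bramble members and take a union bound over hitting sets.

Use only the base stage, with edge set $E$. Add each edge's connector to the set $K_z$ at one of its ends. The resulting connected sets $K'_z$ have congestion at most a constant $c_1$, and the sets of adjacent roots intersect. Put
$$p=\sqrt{\frac{6\ln k}{\gamma_0k}},\qquad\tau=\left\lfloor\frac{\ln k}{16(c_1+1)p}\right\rfloor=\Theta(\sqrt{k\log k}).$$

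Sample $\lceil k^{3/4}\rceil$ independent sets of roots, each containing every root independently with probability $p$.

Also sample $\lceil\tau\log n\rceil$ independent *stars*. To sample a star, choose $y\in W$ uniformly. For every root $z$, choose a uniform terminal $w\in z$ and take a path $P_z=P_{wy}$ from (1).

With probability $1-o(1)$ as $k\to\infty$, the following three statements hold.

**(i) Any two sampled sets $X,X'$ are joined by an edge of $E$.** Orient $E$ arbitrarily. The number of arcs from $X$ to $X'$ has mean $\lambda=p^2|E|\ge6\ln k$. The sum of joint probabilities over ordered dependent pairs of arcs is at most $2\Delta_0|E|p^3\le\lambda$. By Janson's inequality there is no such arc with probability at most $e^{-\lambda/2}\le k^{-3}$. Take a union bound over the pairs.

**(ii) Every set of at most $(c_1+1)\tau$ roots is avoided by a sampled set.** One sample avoids it with probability at least $e^{-2p(c_1+1)\tau}\ge k^{-1/8}$. The total failure probability is at most $(k+1)^{(c_1+1)\tau}\exp(-k^{5/8})=o(1)$.

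**(iii) For every set $S$ of $\tau$ vertices, some star has at most $\tau$ paths meeting $S$.** By (1), the expected number of paths of a star through a given vertex is at most $2C_0\log(2k)/x_J^{19}\le1/8$. So a star fails for $S$ with probability at most $1/8$. The total failure probability is at most $n^\tau n^{-3\tau}$.

For every sampled set $X$ and every star, output
$$\bigcup_{z\in X}(K'_z\cup P_z).$$
This set is connected through the centre $y$ of the star. By (i), the output sets are nonempty and pairwise intersect. There are $O(k^{4/3}\log n)$ of them.

Let $S$ be any set of $\tau$ vertices, and choose a star by (iii). At most $(c_1+1)\tau$ roots $z$ have $K'_z\cup P_z$ meeting $S$. By (ii), some sampled set avoids these roots, so some output set avoids $S$. Thus the order exceeds $\tau$. ∎

## 7. Constant congestion and order $\Omega(\sqrt k)$

This section proves part (a) of Proposition 6. We give the roots labels from $[h]$, where $h=\lfloor\gamma_1\sqrt k\rfloor$, and connect roots with equal labels. The base stage makes most pairs of labels meet. The later stages handle the remaining pairs.

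**Rounds.** A stage of level $j$ has $t_j=50\log x_j$ rounds. Choose the constant $\gamma_1\le1$ so that every such stage has at least $1000t_j^5h^2$ retained edges. This is possible in each case:

* stage $j$ has at least $kx_j/8$ edges;
* a base stage from Lemma 9 has at least $kx/2$ edges, and $t_{j_0}\le400\log x$;
* otherwise the base stage has at least $\gamma_0k$ edges, and $t_{j_0}$ is a constant.

Assign each root independently to at most one round, choosing any given round of a level-$j$ stage with probability $t_j^{-2}$. These probabilities sum to at most $2\sum_j1/t_j<1$. Assign each bundle independently to a uniform round of its stage. An edge *belongs* to a round if both its ends and its bundle are assigned to that round.

The expected number of edges in a round is at least $1000h^2$. Each edge indicator is independent of all but at most $2\Delta_0+x_J^{42}\le k^{0.01}$ others. There are $O(\log k)$ rounds. By Chebyshev's inequality we can fix an assignment in which every round has at least $500h^2$ edges.

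**Covering pairs.** Process the base stage first, followed by stages $j_0,\dots,J-1$. Maintain a graph $F$ of *uncovered* pairs of labels, initially complete. We will show that each round halves $|E(F)|$. Thus $|E(F)|\le h^2x_j^{-50}$ just before stage $j$, and $|E(F)|\le h^2x_J^{-50}$ at the end.

Just before stage $j$, delete all labels whose degree in $F$ exceeds $hx_j^{-25}$. There are at most $2hx_j^{-25}$ of them. So at least $h/2$ labels are never deleted.

In a round with edge set $E'$, label its roots independently and uniformly from $[h]$. An edge of $E'$ is a *candidate* for a pair of $F$ if its ends receive that pair of labels. The number of candidates for a given pair has mean $\lambda=2|E'|/h^2\ge1000$. Its variance is at most $\lambda(1+2\Delta_0/h)\le2\lambda$.

A candidate is *contested* if another edge of $E'$ in the same bundle is a candidate for some pair of $F$. This never happens in the base stage. In stage $j$, a bundle spans at most $\rho=x_j^{21}$ roots. Conditional on the labels of a candidate, the probability that it is contested is at most
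$$2\rho x_j^{-25}+\rho^2x_j^{-50}\le1/16.$$
The first term counts edges sharing an end with the candidate, and the second counts the other edges.

By Chebyshev's and Markov's inequalities, a given pair has no uncontested candidate with probability at most $8/\lambda+1/8\le1/4$. So we can fix a labelling for the round in which at least half of the pairs of $F$ have one.

For each such pair, choose an uncontested candidate, give the connector of its bundle to one of the two labels, and remove the pair from $F$. No connector is given twice, because each bundle belongs to one round and the chosen candidates are uncontested.

**Connecting the labels.** At most $kx_J^{-50}\le m_J$ pairs remain in $F$. Assign a different root to each of them, regardless of that root's label.

For each undeleted label $i$, list the roots that have label $i$ or are assigned to a remaining pair containing $i$. Request a path between the first terminals of consecutive roots on each list. A root occurs on at most three lists. Hence there are at most $3m_J$ requests, with at most six ends at each root.

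Apply Lemma 4 with $T=W$, $q=\lfloor x_J^{1/a}\rfloor$ and $\mu=30000a$. For the groups, partition $W$ into intervals of size $x_J^{10}$ and take their original bodies. The hypotheses hold:

* $W$ is $q$-linked by (1), and $k\le q^\mu$;
* first terminals of different roots lie in different groups;
* $3m_J\le k/(x_J^{10}q^a)$.

So all requests are routed with congestion $O(1)$.

For an undeleted label $i$, let $B_i$ be the union of the sets $K_z$ with label $i$, the connectors given to $i$, and the first terminals and paths of its list. Each $B_i$ is connected, and the family has congestion $O(1)$.

If $\{i,i'\}$ was covered, then $B_i$ and $B_{i'}$ intersect through the chosen connector. Otherwise both contain the first terminal of the root assigned to $\{i,i'\}$. We obtain between $h/2$ and $h$ pairwise intersecting connected sets of congestion $O(1)$, so their order is $\Omega(\sqrt k)$. This completes the proofs of Proposition 6 and Theorem 1. ∎

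## 8. Proof of Theorem 2

The linear-time hierarchy consists of the languages accepted by alternating Turing machines in linear time with a bounded number of alternations. By More and Olive [MO], each such language is definable in monadic second-order logic on words with addition of positions.

Given a binary word $w$ of length $N$, put $g=\lceil\sqrt N\rceil$ and construct $G\in\mathcal C$ of treewidth at least $CN$. For a suitable constant $C$, Theorem 1(a) gives pairwise intersecting connected sets $R_1,\dots,R_g,S_1,\dots,S_g$ of congestion at most $c$, which we take to be an integer. At each vertex, give the sets containing it distinct *lanes* from $[c]$. Recolour $G$ to record the following data.

1. A depth-first spanning forest and its roots. Every edge joins an ancestor to a descendant, so this defines an orientation of all edges in MSO₂.
2. The lanes used at each vertex. On each oriented edge $uv$, also the pairs of lanes at $u$ and $v$ that belong to the same set.
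3. For each $i,j$, at one vertex of $R_i\cap S_j$, the two lanes and letter number $(i-1)g+j$ of $w$, or a blank. Call this marked pair of lanes an *entry*.
4. At one vertex of each $R_i\cap R_{i+1}$ and each $S_j\cap S_{j+1}$, the ordered pair of lanes.

This takes a fixed finite set $\Gamma$ of colours. A set of lanes or entries is represented by a bounded number of vertex sets. By reachability, MSO₂ can express that two lanes belong to the same set. It can therefore define the horizontal and vertical successor relations on entries. This interprets the $g\times g$ grid with $w$ written row by row.

In this grid, reachability along diagonals defines equality between row and column indices, and addition of indices with carry. So addition of positions in $w$ is definable. Hence every language of the linear-time hierarchy reduces to checking one fixed MSO₂ sentence on the recoloured graph. If model checking is in XP, the expected total time is $T(CN)^{O(1)}$. This proves the main assertion and item 1.

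A 3-CNF formula with $m$ clauses has an encoding of length $O(m\log m)$. Satisfiability is in the linear-time hierarchy: guess a value for each occurrence of a literal, check the clauses, and universally choose two occurrences to check consistency. If $T(k)=2^{o(k/\log k)}$, we obtain expected time $2^{o(m)}$. By the sparsification lemma [IPZ], this contradicts the randomized Exponential Time Hypothesis.

For the final assertion, take all colourings of explicit cubic expanders on $m$ vertices with $2^m$ isolated vertices added. Here $T(k)=2^{O(k)}$. For a fixed sentence, all but a bounded number of isolated vertices of each colour type can be deleted without changing its truth value. Exhaustive evaluation then takes time $2^{O(m)}$, which is polynomial in the size of the input. ∎
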